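\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Enumeration of Interval Orders by Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06A07, 05A15, 05A16}

\begin{abstract}
Keller and Young found the generating function for the unlabeled
semiorders of dimension at most $2$ and raised the problem of
enumerating interval orders by dimension. We determine the generating
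function for all unlabeled interval orders of dimension at most $2$ in
terms of explicit $q$-series. We prove that their number is asymptotic
to $C\mu^n n^{-1-\alpha}$, where $\mu\approx8.922$ and
$\alpha\approx3.011$ are given by an explicit equation. The exponent
$\alpha$ is irrational, so the generating function, which is rational
for semiorders, is not D-finite for interval orders. For each fixed
$d\geq3$, we show that the proportion of interval orders on $n$ points
having dimension $d$ is $e^{-\Theta(n)}$, and that the rate of decay is
$2^{-2^{d-(1/2+o(1))\lg d}}$ as $d\to\infty$.
\end{abstract}
\maketitle

\section{Background and Motivation}

In \cite{KY}, Keller and Young described the structure of the
semiorders of dimension at most $2$ and derived a rational generating
function for them, with coefficients growing like $3.2148^n$. Among
their open questions was the enumeration of interval orders by
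dimension. The purpose of this paper is to take up that question. For
dimension at most $2$ we answer it in full: Theorem~\ref{thm:gf} gives
the generating function, Theorem~\ref{thm:asy} gives the asymptotics of
its coefficients, and Theorem~\ref{thm:irr} shows that it satisfies no
linear differential equation with polynomial coefficients. For every
larger dimension, Theorem~\ref{thm:high} gives an estimate rather than
an exact count. It shows that the growth changes from exponential to
factorial at dimension $3$, and it measures how quickly the counts
approach the number of all interval orders.

\subsection*{Interval orders and dimension}

A finite poset is an \emph{interval order} if its points can be
assigned closed intervals $[\ell(x),r(x)]$ so that $x<y$ exactly when
$r(x)<\ell(y)$. It is a \emph{semiorder} if the intervals can be given
equal lengths. Greenough showed in \cite{Gr} that the nonempty
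unlabeled interval orders correspond bijectively to their \emph{minimal
endpoint representations}. These are the multisets of intervals with
endpoints in $\{1,\dots,m\}$, for some $m\geq 1$, in which each of
$1,\dots,m$ is both a left endpoint and a right endpoint. We call $m$
the \emph{magnitude}, and we call an interval $[i,i]$ \emph{trivial}.
The intervals $[1,1]$ and $[m,m]$ are always present.

The \emph{dimension} of a poset is the least number of linear
extensions whose intersection is the poset; see \cite{Tr}. Choosing
distinct real numbers, one from each interval, always produces a linear
extension of an interval order. Kierstead and Trotter developed this
observation in \cite{KT}. We will use one of their results (see also
\cite{BW}) and an estimate of F\"uredi, Hajnal, R\"odl, and Trotter.
Here $\lg=\log_2$, and $I_k$ is the order formed by all intervals with
endpoints in $\{1,\dots,k\}$.

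\begin{thm}[\cite{KT}]\label{thm:KT}
If an interval order $P$ is partitioned into subposets $P_1$ and $P_2$,
then $\dim P\leq\max(\dim P_1,\dim P_2)+2$.
\end{thm}

\begin{thm}[\cite{FHRT}]\label{thm:FHRT}
Both $\dim I_k$ and the maximum dimension of an interval order of
height at most $k$ are $\lg\lg k+(1/2+o(1))\lg\lg\lg k$.
\end{thm}

\subsection*{Enumeration and lattice walks}

Let $T_n$ be the number of unlabeled interval orders on $n$ points.
Bousquet-M\'elou et al.\ found its generating function in \cite{BCDK},
and the work of Zagier in \cite{Za} then gives a constant $C_0>0$ with
\begin{equation}\label{eq:zagier}
T_n\sim C_0\,n!\sqrt n\,(6/\pi^2)^n .
\end{equation}
Let $f_n$ count those of dimension at most $2$, and put
$F(x)=1+\sum_{n\geq1}f_nx^n$. Each of these orders comes from a
permutation avoiding $3412$, so $f_n=O(9^nn^{-4})$ by results of West
\cite{We} and Regev \cite{Re}. However, many permutations may give the
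same order. We know of no earlier determination of $F$ or of the growth
rate of $f_n$.

The closest work in method is that of Albert and Bousquet-M\'elou in
\cite{AB} on two stacks in parallel. We borrow their idea of counting
two-colored arch systems as quarter plane walks and then removing the
colors by a decomposition into connected components. Castronuovo
recently used quarter plane walks in \cite{Ca} to study descents of
vexillary permutations, the reverses of those avoiding $3412$. To count
our walks, we parametrize a kernel curve by elliptic functions, a
method due to Fayolle, Iasnogorodski, and Malyshev \cite{FIM} and used
with theta functions by Elvey Price in \cite{EP}. Standard facts about
Jacobi's function $\sn$ are taken from \cite[Chapters XXI--XXII]{WW}.
Finally, recall that a series is \emph{D-finite} if it satisfies a
nonzero linear differential equation with polynomial coefficients. We
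use the following criterion, as stated by Bostan, Raschel, and Salvy.

\begin{thm}[{\cite[Theorem 3]{BRS}}]\label{thm:BRS}
If a sequence of integers is asymptotic to $C\mu^nn^{\beta}$ with $C>0$
and $\beta$ irrational, then its generating function is not D-finite.
\end{thm}

\section{Crossing Structure of Dimension 2 Interval Orders}

We begin with a description of dimension $2$ in terms of intervals. It
is in the spirit of the classical tests by bipartite graphs in
\cite{Tr}, and we prove it directly.

\begin{defn}
Intervals $[i,j]$ and $[k,l]$ \emph{cross} if they meet and neither
contains the other, that is, if $i<k\leq j<l$ or $k<i\leq l<j$. The
\emph{crossing graph} of a multiset of intervals joins the pairs that
cross.
\end{defn}

\begin{thm}\label{thm:cross}
An interval order has dimension at most $2$ if and only if the crossing
graph of its minimal endpoint representation is bipartite.
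\end{thm}

\begin{proof}
Suppose that the order is $L_1\cap L_2$. Two comparable points that are
both incomparable to $x$ lie on the same side of $x$ in $L_1$, since
otherwise $L_2$ would reverse them. Let $x=[i,j]$ be nontrivial, and
let $N(x)$ consist of the intervals that meet $x$ but do not contain
it. Choose $a$ and $b$ with $r(a)=i$ and $\ell(b)=j$. Then
$a,b\in N(x)$ and $a<b$, and every $y\in N(x)$ satisfies $a<y$ or
$y<b$. Hence all of $N(x)$ lies on one side of $x$ in $L_1$. Color $x$
red if it is below $N(x)$ and blue otherwise. If $x$ and $y$ cross,
then $y\in N(x)$ and $x\in N(y)$, so their colors differ. Trivial
intervals cross nothing.

Conversely, take a proper coloring. List the $n$ intervals by
nondecreasing length, and extend the $i$th by $i/(3n)$ at each end.
This preserves the order and makes all endpoints distinct, and
intersecting intervals of the same color are now strictly nested. Form
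$L_1$ from the left endpoints of the red intervals and the right
endpoints of the blue ones, and form $L_2$ from the other endpoints.
Every intersecting pair is ordered oppositely by $L_1$ and $L_2$.
\end{proof}

\begin{defn}
A \emph{diagram} is a minimal endpoint representation with a bipartite
crossing graph and no repeated trivial interval. A \emph{colored
diagram} is a diagram whose nontrivial intervals are colored red or
blue so that crossing intervals have different colors; it is regarded
as a multiset of colored intervals. Give weight $u$ to each nontrivial
interval and weight $v$ to each trivial one. Let $G_1(u,v)$ and
$G(u,v)=G_2(u,v)$ be the generating functions for diagrams and colored
diagrams, respectively.
\end{defn}

By Theorem~\ref{thm:cross}, $F(x)=1+G_1(x,x/(1-x))$. The next lemma
relates $G_1$ to the more accessible series $G_2$.

\begin{lem}\label{lem:core}
There is a power series $S(u,g)$ with nonnegative coefficients and
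$S(u,0)=0$ such that, for $c=1$ and for $c=2$,
\begin{equation}\label{eq:core}
(1-u)^c(G_c-v)=\frac{G_c^2}{1+G_c}+c\,S(u,G_c).
\end{equation}
If $G_c$ converges at a point with $0\leq u<1$ and $v\geq0$, then so
does $S(u,G_c)$, and the identity holds at that point.
\end{lem}

\begin{proof}
The diagrams (colored, if $c=2$) of magnitude $m\geq2$ are counted by
$G_c-v$. Copies of $[1,m]$ may be added or removed freely, so the left
side counts those not containing $[1,m]$. If some $[i,i+1]$ lies in no
interval, the diagram is a concatenation of at least two diagrams that
cannot be split further. These contribute $G_c^2/(1+G_c)$.

In the remaining diagrams, consecutive inclusion-maximal intervals
cross. They therefore lie in one component $C$ of the crossing graph,
which we call the \emph{core}. Copies of a core interval have a common
neighbor, so $C$ has exactly two colorings. Call an endpoint of $C$
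\emph{left}, \emph{right}, or \emph{mixed} according as it occurs in
$C$ only as a left endpoint, only as a right endpoint, or as both. For
consecutive endpoints $e<e'$ of $C$, the \emph{gap} between them
consists of the integers strictly between them, together with $e$ if
$e$ is left and $e'$ if $e'$ is right. The gaps are disjoint and cover
everything but the mixed endpoints.

Let $J$ be a nontrivial interval outside $C$. If $J$ contained a core
interval, it would contain each core interval crossing that one, and
hence all of $C$. This would force $J=[1,m]$. Thus every core interval
meeting $J$ contains $J$, and so $J$ lies in a gap. A left endpoint $e$
of $C$ must be the right endpoint of some interval, which can only be
$[e,e]$, and the same holds with left and right exchanged. It follows
that the intervals in a nonempty gap form a diagram on that gap.

Conversely, start with any multiset $C$ of at least two intervals whose
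crossing graph is connected and bipartite, taken up to increasing
relabeling of its endpoints. Filling its gaps with diagrams and adding
trivial intervals at some mixed endpoints creates no new crossing with
$C$, and gives a diagram with core $C$. A gap containing zero, one, or
two endpoints of $C$ contributes $1+G_c$, $G_c$, or $G_c-v$,
respectively. A mixed endpoint contributes $1+v$.

Now split each mixed endpoint into a left endpoint immediately followed
by a right endpoint. This changes neither the crossing graph nor the
contributions of the existing gaps. In a core without mixed endpoints,
any set of consecutive left--right pairs may be merged again. (No core
interval joins such a pair, as it would cross nothing.) Summing over
the two choices, each such pair contributes $(G_c-v)+(1+v)=1+G_c$. We
may therefore take
\[S(u,g)=\sum_C u^{|C|}(1+g)^{a(C)}g^{b(C)},\]
where $C$ runs over the cores without mixed endpoints, and $a(C)$ and
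$b(C)$ count consecutive endpoints of different and of equal type. The
first two endpoints are left, so $b(C)\geq1$. The statement on
convergence follows because all weights are nonnegative.
\end{proof}

Throughout the rest of the paper we write
\begin{gather*}
t=\sqrt u,\qquad \lambda=u^2+(1-u)^2v,\\
\Psi(u,g)=\frac g{1+g}-ug-S(u,g),\qquad
\Phi(u,g)=2\Psi(u,g)+u^2g-\frac g{1+g}.
\end{gather*}
The two cases of \eqref{eq:core} give
\begin{equation}\label{eq:inv}
\Psi(x,F(x)-1)=x\qquad\text{and}\qquad \Phi(u,G(u,v))=(1-u)^2v .
\end{equation}

\begin{cor}\label{cor:sub}
We have $F(x)=1+G(u,v)$ when $u=x$ and $v$ is determined by
$1+\lambda=(1+xF)^2/F$.
\end{cor}

\begin{proof}
The first identity in \eqref{eq:inv} gives
$\Phi(x,F-1)=2x+x^2(F-1)-1+1/F$, which equals $\lambda-x^2$. By the
second, this is also $\Phi(x,G(x,v))$. Since $\Phi(x,g)$ is $g$ plus
terms of higher total degree, $F-1=G(x,v)$.
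\end{proof}

\begin{lem}\label{lem:walk}
The series $1+G$ counts the walks in $\mathbb Z_{\geq0}^2$ from the
origin to itself, where a step $(j,k)\in\mathbb Z^2$ has weight
$t^{|j|+|k|}(1+v)$ if $jk<0$ and weight $t^{|j|+|k|}v$ otherwise.
\end{lem}

\begin{proof}
For $0\leq i\leq m$, record the numbers of red and of blue intervals
containing $[i,i+1]$. Two nontrivial intervals of one color cannot end
and begin at the same integer, since they would cross. Also, within
each color the intervals end in the reverse of the order in which they
begin. Hence the walk determines the nontrivial intervals, and every
walk arises. The interval $[i,i]$ may be omitted exactly when one color
begins and the other ends at $i$, which is the condition $jk<0$.
\end{proof}

\section{Enumeration of Dimension 2 Interval Orders}

The total weight of all steps is $(v(1+t)^2+2t^2)/(1-t)^2$. For
$0<u<3-2\sqrt2$, put
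\[\bar v(u)=\frac{1-2t-t^2}{(1+t)^2}>0,\qquad
\delta=(1-2t)^2-\lambda=(1-u)^2(\bar v(u)-v).\]
We call $(u,v)$ \emph{subcritical} if $0\leq v<\bar v(u)$. The total
step weight is then less than $1$. Thus the series $W(X,Y)$ counting
quarter plane walks from the origin by their endpoint converges for
$|X|,|Y|\leq1$.

\begin{lem}\label{lem:kernel}
If $(u,v)$ is subcritical, there is a function $R$, holomorphic in the
open unit disk, such that $u(1+G)=-2R(0)$ and $R(X)+R(Y)=XY$ whenever
$|X|,|Y|<1$ and
\[N(X,Y):=(X-t-tXY)(Y-t-tXY)-\lambda XY=0 .\]
\end{lem}

\begin{proof}
Increasing and decreasing the first coordinate act on a series by
\[A_Xf=\frac{tX}{1-tX}f(X),\qquad B_Xf=t\,\frac{f(X)-f(t)}{X-t}.\]
With the same notation for $Y$, Lemma~\ref{lem:walk} gives
\[W=1+\bigl(v(1+A_X+B_X)(1+A_Y+B_Y)+A_XB_Y+B_XA_Y\bigr)W .\]
Multiply by $(X-t)(Y-t)$. Each term containing $W(t,Y)$, $W(X,t)$, or
$W(t,t)$ becomes a holomorphic function of just one variable. We
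collect the other terms using
$1+\frac{tX}{1-tX}+\frac t{X-t}=\frac{(1-t^2)X}{(1-tX)(X-t)}$. By the
symmetry in $X$ and $Y$, the result has the form
\[\frac{N(X,Y)\,W(X,Y)}{(1-tX)(1-tY)}=XY-R(X)-R(Y).\]
It remains to note that $N(0,0)=u$ and $W(0,0)=1+G$.
\end{proof}

Let $\sn$ have modulus $k\in(0,1)$ and quarter periods $K$ and $iK'$.
For $0<\theta<\pi/2$, put $\eps=K'/K$, $\eta=i\theta K'/\pi$, and
\[h_\theta(s)=\frac{\sinh^2((\pi/2-\theta)s)\,\tanh(\theta s/2)}
{\sinh\pi s}.\]

\begin{lem}\label{lem:solve}
If $t=\sn\eta/\sn2\eta$ and $\lambda=k^2\sn^4\eta$ define a subcritical
point, then
\[u(1+G)=-\frac{2\pi i\sn2\eta}{K}\sum_{n\geq1}h_\theta(n\eps).\]
\end{lem}

\begin{proof}
Let $X=\sn(w-\eta)/\sn w$, $Y=\sn w/\sn(w+\eta)$, and
$\omega=k^2\sn^2\eta\sn^2w$. The addition formulas say that
\begin{align*}
\sn(w+\eta)+\sn(w-\eta)&=2\sn w\cn\eta\dn\eta/(1-\omega),\\
\sn(w+\eta)\sn(w-\eta)&=(\sn^2w-\sn^2\eta)/(1-\omega),
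\end{align*}
and the duplication formula gives $2t\cn\eta\dn\eta=1-\lambda$. Hence
\[1-t(X+1/Y)=\frac{\lambda-\omega}{1-\omega},\qquad
1-t(1/X+Y)=\frac{\lambda(1-\omega)}{\lambda-\omega}.\]
Multiplying these shows that $N(X,Y)=0$.

Now define
\[\xi(s)=\frac{\sn(s+(iK'-\eta)/2)}{\sn(s+(iK'+\eta)/2)},\qquad
Z(s)=\frac{\sn(s+iK'/2-\eta)}{\sn(s+iK'/2+\eta)} .\]
Both have periods $2K$ and $2iK'$. The function $\xi$ has no pole in
$|\Im s|\leq K'/2$. It has modulus $1$ on the lower boundary by complex
conjugation, and on the upper boundary because
$\sn(w+iK')=1/(k\sn w)$. Thus $|\xi|<1$ inside the strip, and
$R\circ\xi$ is holomorphic there. Taking $w=s+iK'/2$ with $s$ real,
Lemma~\ref{lem:kernel} gives
\[R(\xi(s-\eta/2))+R(\xi(s+\eta/2))=Z(s).\]
Write $Z(s)=\sum_{n\in\mathbb Z}Z_ne^{i\pi ns/K}$, which is valid for
$|\Im s|<K'/2+|\eta|$. Comparing Fourier coefficients yields
\[R(\xi(s))=\sum_{n\in\mathbb Z}
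\frac{Z_ne^{i\pi ns/K}}{2\cosh(n\eps\theta/2)}\qquad(|\Im s|<K'/2).\]
The poles of $Z$ in a period rectangle are $iK'/2+\eta$ and
$3iK'/2-\eta$, with residues $\sn2\eta$ and $-\sn2\eta$. Integration
around the rectangle gives, for $n\neq0$,
\[Z_n=\frac{\pi i\sn2\eta}{K}\,
\frac{\sinh(n\eps(\pi/2-\theta))}{\sinh n\eps\pi}.\]
Finally, $\xi((\eta-iK')/2)=0$ and $Z(\eta-iK'/2)=0$. Subtracting the
Fourier series at these two points eliminates $Z_0$ and leaves
\begin{align*}
2R(0)&=2\sum_{n\geq1}Z_n\left(
\frac{\cosh(n\eps(\pi-\theta)/2)}{\cosh(n\eps\theta/2)}
-\cosh(n\eps(\pi/2-\theta))\right)\\
&=2\sum_{n\geq1}Z_n\sinh(n\eps(\pi/2-\theta))\tanh(n\eps\theta/2).
\qedhere
\end{align*}
\end{proof}

To express this in power series, let $p$ and $z$ be variables, put
$q=p^2z$, and define
\begin{gather*}
\varphi(w)=(1-w)\prod_{n\geq1}
\frac{(1-q^{2n}w)(1-q^{2n}/w)}{(1-q^{2n-1}w)(1-q^{2n-1}/w)},\qquad
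\psi=\prod_{n\geq1}\frac{1-q^{2n}}{1-q^{2n-1}},\\
M(p,z)=\frac{\varphi(p^2)^3}{\psi^2\varphi(p)^2}
\sum_{n\geq1}\frac{p^{2n-2}(1-p^n)(1-z^n)^2}{(1+p^n)(1-q^{2n})}.
\end{gather*}
The expressions $\varphi(p)$, $\varphi(p^2)$, $\psi$, and $M$ are power
series in $p$ and $z$ with constant term $1$, convergent near the
origin.

\begin{thm}\label{thm:gf}
There is a unique pair of power series $p(x),z(x)$ without constant
terms such that
\[\frac{p\,\varphi(p)^2}{\varphi(p^2)^2}=x\qquad\text{and}\qquad
1+z\varphi(p)^4=\frac{(1+xM(p,z))^2}{M(p,z)}.\]
The generating function for the unlabeled interval orders of dimension
at most $2$ is $F(x)=M(p(x),z(x))$.
\end{thm}

\begin{proof}
Any $p,z\in(0,1)$ can be written as $p=e^{-\eps\theta}$ and
$z=e^{-\eps(\pi-2\theta)}$, and then $q=e^{-\pi\eps}$ is the nome. The
product formula for $\sn$ gives
\[\sqrt k\sn\eta=iq^{1/4}p^{-1/2}\varphi(p),\qquad
\sqrt k\sn2\eta=iq^{1/4}p^{-1}\varphi(p^2),\]
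and its derivative at $0$ gives $\sqrt kK/\pi=q^{1/4}\psi^2$. Hence
Lemma~\ref{lem:solve} reads
\begin{equation}\label{eq:param}
u=p\,\varphi(p)^2/\varphi(p^2)^2,\qquad\lambda=z\varphi(p)^4,\qquad
1+G=M(p,z).
\end{equation}
The point $(u,v)$ is subcritical when $p,z$ are small and positive with
$z>2p^2$, so \eqref{eq:param} is an identity of power series. Up to
terms of degree $2$, we have $u=p$, $\lambda=z$, and $M=1+z$. The
substitution $(p,z)\mapsto(u,\lambda)$ is therefore invertible, and
Corollary~\ref{cor:sub} supplies a solution with $M=F$. The linear
parts of the two equations are $p=x$ and $2z=2x$, so the solution is
unique.
\end{proof}

\section{Asymptotics of Dimension 2 Interval Orders}

We first study $G$ as $v$ approaches $\bar v(u)$. Write $H(u,\delta)$
for $1+G(u,v)$, define $\theta(u)\in(\pi/4,\pi/2)$ by
$t=\cos\theta/(1+\cos\theta)$, and let
\[y(\theta)=4\tan\theta\int_0^\infty h_\theta(s)\,ds .\]
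The function $h_\theta$ is even and vanishes at $0$. Its poles are
among the points $ij$ with $j$ an integer and $ij\pi/\theta$ with $j$
odd. At a point belonging to only one of these families,
\begin{equation}\label{eq:res}
\begin{aligned}
2\pi i\Res_{ij}h_\theta&=\kappa_j:=
((-1)^j-\cos2j\theta)\tan(j\theta/2),\\
2\pi i\Res_{ij\pi/\theta}h_\theta&=-(2\pi/\theta)\tan(j\pi^2/2\theta).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:local}
For $0<u<3-2\sqrt2$ we have $H(u,0)=y(\theta(u))/u$. Suppose that
$1/9<u_0<3-2\sqrt2$, so that $3<\pi/\theta(u_0)<4$, and fix $\gamma$
with $\pi/\theta(u_0)<\gamma<4$. Then $H$ extends holomorphically to
all $u$ near $u_0$ and all small $\delta\neq0$ with
$|\arg\delta|<3\pi/4$, where
\[H(u,\delta)=A(u,\delta)+B(u)\delta^{\pi/\theta(u)}+O(|\delta|^\gamma).\]
Here $A$ and $B$ are holomorphic near $(u_0,0)$ and $u_0$, and
$B(u_0)\neq0$.
\end{lem}

\begin{proof}
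Put $Q=e^{-2\pi/\eps}$. Jacobi's imaginary transformation gives
$\sqrt k\sn\eta=i\tau(\theta)$, where
\[\tau(\theta)=\tan\frac\theta2\prod_{n\geq1}
\frac{1-2Q^n\cos\theta+Q^{2n}}{1+2Q^n\cos\theta+Q^{2n}} ,\]
and hence $\sqrt kK'/\pi=\tau'(0)$. Lemma~\ref{lem:solve} becomes
\begin{equation}\label{eq:dual}
t=\frac{\tau(\theta)}{\tau(2\theta)},\qquad\lambda=\tau(\theta)^4,\qquad
uH=\frac{2\tau(2\theta)}{\tau'(0)}\;\eps\sum_{n\geq1}h_\theta(n\eps).
\end{equation}
At $Q=0$, the value of $t$ is $t_0=\cos\theta/(1+\cos\theta)$. Using
$1-2t_0=\tan^2(\theta/2)$, we find
\[\delta=16\tan^2(\theta/2)\bigl(t_0(\cos\theta-\cos2\theta)
+\tan^2(\theta/2)\cos\theta\bigr)Q+O(Q^2).\]
The coefficient of $Q$ is positive and $dt_0/d\theta\neq0$. Thus
$(Q,\theta)\mapsto(u,\delta)$ has a local holomorphic inverse, with
$Q=c(u)\delta+O(\delta^2)$ and $\theta=\theta(u)+O(\delta)$, where
$c(u)>0$ for real $u$. As $\delta\downarrow0$, the Riemann sum in
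\eqref{eq:dual} tends to $\int_0^\infty h_{\theta(u)}$. Monotone
convergence now gives the value of $H(u,0)$.

For the expansion, Poisson summation gives
\[\eps\sum_{n\geq1}h_\theta(n\eps)=\int_0^\infty h_\theta(s)\,ds+
\sum_{j\geq1}\int_\R h_\theta(s)Q^{-ijs}\,ds .\]
Move the integrals in the sum to the contour $\Gamma$ given by
$\Im s=\gamma+|\Re s|$. This passes the poles $i$, $2i$, $3i$, and
$i\pi/\theta$. By \eqref{eq:res}, the sum over $j$ equals
\[\sum_{j=1}^3\frac{\kappa_jQ^j}{1-Q^j}
-\frac{2\pi}\theta\tan\Bigl(\frac{\pi^2}{2\theta}\Bigr)
\frac{Q^{\pi/\theta}}{1-Q^{\pi/\theta}}
+\int_\Gamma\frac{h_\theta(s)Q^{-is}}{1-Q^{-is}}\,ds .\]
For complex $\theta$ near $\theta(u_0)$, the function $h_\theta$ is
uniformly bounded on $\Gamma$. For $|\arg Q|<\pi$ and $s\in\Gamma$, we
have $|Q^{-is}|\leq|Q|^\gamma(e^\pi|Q|)^{|\Re s|}$. The last integral
is therefore holomorphic and $O(|Q|^\gamma)$ for small $Q$ in this
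sector. The first three terms, $\int_0^\infty h_\theta$, and the
prefactor in \eqref{eq:dual} are holomorphic at $Q=0$. Finally,
\[Q^{\pi/\theta}=(c(u)\delta)^{\pi/\theta(u)}
\bigl(1+O(|\delta\log\delta|)\bigr),\]
and the coefficient of this term is finite and nonzero because
$3<\pi/\theta(u_0)<4$.
\end{proof}

\begin{lem}\label{lem:rational}
Let $\theta=\pi a/b\in(0,\pi/2)$ with $a,b$ coprime positive integers.
Let $\chi=1$ if $ab$ is odd and $\chi=0$ otherwise. Then
\[\frac{y(\theta)}{\tan\theta}=
-\frac1b\sum_{\substack{0<j<2b\\ j\neq b}}j\kappa_j
+\frac{2b}{a^2}\sum_{\substack{0<j<2a\\ j\text{ odd},\ j\neq a}}
j\tan\frac{\pi jb}{2a}-\frac{4\chi}{\pi a}.\]
In particular, $y(\pi/3)=7/3-4\sqrt3/\pi$.
\end{lem}

\begin{proof}
The function $h_\theta$ has period $2ib$. Integrating $sh_\theta(s)$
around the strip $0<\Im s<2b$ gives
$\int_\R h_\theta=-(\pi/b)\sum\Res(sh_\theta)$. The points other than
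$ib$ give the two sums, by \eqref{eq:res}. If $ab$ is even, then $ib$
is a removable singularity. If $ab$ is odd, then $h_\theta$ is even
about $ib$ and has principal part $2/(\pi\theta(s-ib)^2)$, which gives
the last term.
\end{proof}

Let $\bar g(u)=G(u,\bar v(u))=y(\theta(u))/u-1$. Subscripts $g$ and $v$
will denote partial derivatives.

\begin{lem}\label{lem:mono}
On $[1/9,3-2\sqrt2)$, the function $\bar g$ is nonincreasing and less
than $0.16$. For $u$ in this range and $0\leq g<\bar g(u)$, the series
$S$ converges at a point larger than $(u,g)$ in both coordinates, and
$\Psi_g(u,g)>0$.
\end{lem}

\begin{proof}
The function $G(u,\cdot)$ maps $[0,\bar v(u)]$ increasingly onto
$[0,\bar g(u)]$. Being subcritical is preserved by a small increase in
$u$ and $v$, so the convergence statement follows from
Lemma~\ref{lem:core}. By \eqref{eq:inv}, $\Phi_g(u,G)\,G_v=(1-u)^2$,
and so $\Phi_g>0$ on $[0,\bar g(u))$.

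For $u>1/9$, we claim that $\bar g(u)$ is the radius of convergence of
$S(u,\cdot)$. If the radius were larger, $\Phi(u,\cdot)$ would be
analytic at $\bar g(u)$. Its derivative there would be nonzero, since
$G(u,\cdot)$ has a finite left derivative at $\bar v(u)$ by
Lemma~\ref{lem:local}. Then $G(u,\cdot)$ would be analytic at
$\bar v(u)$, contrary to the same lemma. Since $S$ has nonnegative
coefficients, the claim shows that $\bar g$ is nonincreasing. Also,
$\bar g(1/9)=20-36\sqrt3/\pi<0.16$ by Lemma~\ref{lem:rational}. Thus
$u(1+g)<1$, and $2\Psi_g=\Phi_g+(1+g)^{-2}-u^2>0$.
\end{proof}

\begin{thm}\label{thm:asy}
The equation
\begin{equation}\label{eq:theta}
y(\theta)+\frac1{y(\theta)}=\frac2{\cos^2\theta}
\end{equation}
has a unique solution $\theta_*$ in $(\pi/4,\pi/3)$. Let
$\mu=(1+\sec\theta_*)^2$ and $\alpha=\pi/\theta_*$. Then
$3<\alpha<10/3$, and there is a constant $C>0$ such that
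\[f_n\sim C\mu^nn^{-1-\alpha}.\]
\end{thm}

\begin{proof}
By \eqref{eq:inv} and the definition of $\Phi$,
\begin{equation}\label{eq:E}
E(u,\delta):=2\bigl(\Psi(u,H-1)-u\bigr)=2(1-t)^2-\delta-1/H-u^2H .
\end{equation}
Put $e(u)=E(u,0)=u(2\sec^2\theta-y-1/y)$, where $\theta=\theta(u)$. By
Lemma~\ref{lem:mono},
\[e'(u)=-2(1-t)/t-2uH+(H^{-2}-u^2)\bar g'(u)<0\]
on $(1/9,3-2\sqrt2)$. Since $\bar v(1/9)=1/8$, we have
$F(1/9)-1=G_1(1/9,1/8)<\bar g(1/9)$. Hence $e(1/9)>0$, because
$\Psi(1/9,\cdot)$ is increasing. For $t\geq0.35$, we have
$e(u)<0.845-1/1.16<0$. Thus $e$ has a unique zero $\rho$ in this
interval, and $\theta_*=\theta(\rho)$ and $\mu=1/\rho$. Moreover,
$\cos\theta_*<7/13<\cos(3\pi/10)$, which gives $\alpha<10/3$.

We next show that $F(\rho)-1=\bar g(\rho)$. Let $x_0$ be the supremum
of the $x\in[1/9,\rho]$ at which $F$ converges and
$F(x)-1<\bar g(x)$. Then $F(x_0)-1\leq\bar g(x_0)$. Suppose that this
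inequality is strict. Then $e(x_0)>0$, so $x_0<\rho$. By
Lemma~\ref{lem:mono}, the implicit function theorem applies to
$\Psi(x,F-1)=x$ and continues $F$ analytically at $x_0$. Pringsheim's
theorem shows that $F$ converges beyond $x_0$, contradicting the choice
of $x_0$. Equality therefore holds, so $e(x_0)=0$ and $x_0=\rho$.

Now let $|x|=\rho$ with $x\neq\rho$, and put $g=F(x)-1$. Since $f_1$
and $f_2$ are positive, $|g|<\bar g(\rho)$. Thus $\Psi$ is holomorphic
near $(x,g)$, and
\[|\Psi_g(x,g)|\geq(1+|g|)^{-2}-\rho-S_g(\rho,|g|)=\Psi_g(\rho,|g|)>0.\]
So $F$ continues analytically at every such $x$.

It remains to examine $x=\rho$. Let $E_0$ be the right side of
\eqref{eq:E} with $H$ replaced by the function $A$ of
Lemma~\ref{lem:local}, for $u_0=\rho$. At $(\rho,0)$ we have $E_0=0$
and $\partial_uE_0=e'(\rho)<0$. Since $H$ decreases with $\delta$, we
also have
$\partial_\delta E_0=-1+(A^{-2}-\rho^2)\partial_\delta A\leq-1$ there.
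Hence $E_0(x,\delta)=0$ has a holomorphic solution
$\delta_0(x)\sim c(\rho-x)$ with $c>0$. When $|x-\rho|=O(|\delta|)$,
Lemma~\ref{lem:local} gives
\[E(x,\delta)=E_0(x,\delta)+(b_1+o(1))\delta^\alpha,\qquad
b_1=(A(\rho,0)^{-2}-\rho^2)B(\rho)\neq0.\]
For $x$ near $\rho$ with $|\arg(\rho-x)|<2\pi/3$, apply Rouch\'e's
theorem on the disk $|\delta-\delta_0(x)|\leq|\delta_0(x)|/10$. It
shows that $E(x,\cdot)$ has exactly one zero $\delta(x)$ there. This
zero is holomorphic in $x$, and
$\delta(x)-\delta_0(x)\sim b_2(\rho-x)^\alpha$ with $b_2\neq0$.

For real $x<\rho$, the zero is real and positive by uniqueness. Since
$\Psi(x,\cdot)$ is injective on $[0,\bar g(x)]$, we get
$H(x,\delta(x))=F(x)$, and this continues $F$ to the sector. Because
$\rho F(\rho)<1$, the equation $1/F+x^2F=2(1-\sqrt x)^2-\delta$
expresses $F$ as a holomorphic function of $(x,\delta)$ near $(\rho,0)$
with nonzero derivative in $\delta$. Therefore
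\[F(x)=F_0(x)+(b_3+o(1))(\rho-x)^\alpha\]
in the sector, with $F_0$ holomorphic at $\rho$ and $b_3\neq0$. As
$\alpha$ is not an integer, the transfer theorem
\cite[Theorem VI.4]{FS} completes the proof.
\end{proof}

\begin{thm}\label{thm:irr}
The exponent $\alpha$ is irrational. Consequently, $F$ is not D-finite.
\end{thm}

\begin{proof}
Suppose that $\alpha=b/a$ in lowest terms. Since $3<\alpha<10/3$, we
have $a\geq4$. By \eqref{eq:theta}, $y(\theta_*)$ has degree at most
$2$ over $L=\Q(e^{i\pi/b})$. If $ab$ is odd, then
Lemma~\ref{lem:rational} makes $\pi$ algebraic, which is false. So
$a+b$ is odd and is a unit modulo $2a$. For a unit $k$ modulo $2a$, put
$\zeta=e^{i\pi/a}$ and
\[w(k)=\sum_{\substack{0<j<2a\\j\text{ odd}}}j\cot\frac{\pi jk}{2a},
\qquad\text{so that}\qquad
iw(k)=\sum_{\substack{0<j<2a\\j\text{ odd}}}
j\,\frac{1+\zeta^{jk}}{1-\zeta^{jk}} .\]
The second sum in Lemma~\ref{lem:rational} is $-w(a+b)$. (If $a$ is
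odd, the omitted term is zero.) The numbers $i\tan\theta_*$ and
$\kappa_j\tan\theta_*$ lie in $L$, so $iw(a+b)$ has degree at most $2$
over $L$.

The numbers $iw(k)$ are the Galois conjugates of $iw(1)\in\Q(\zeta)$.
Multiplication by $k$ permutes the odd residues, and $\cot(\pi j/2a)$
is strictly decreasing in $j$. The rearrangement inequality thus gives
$w(k)>w(1)$ for every $k\not\equiv1$. It follows that each $iw(k)$
generates $\Q(\zeta)$. Since $\gcd(2a,2b)=2$, the fields $\Q(\zeta)$
and $L$ are linearly disjoint, and hence $[\Q(\zeta):\Q]\leq2$. This
forces $a\leq3$, a contradiction. The last assertion follows from
Theorem~\ref{thm:BRS}.
\end{proof}

\section{Enumeration of Interval Orders of Higher Dimension}

In this section $c,c_1,c_2$ are positive absolute constants, and $n$ is
large. Call an interval order on $n$ points \emph{wide} if its
magnitude exceeds $n/10$. At most $(n^2/100+n)^n/n!$ orders are not
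wide. Thus \eqref{eq:zagier} gives
\begin{equation}\label{eq:crude}
\#\{\text{orders that are not wide}\}\leq2^{-n}T_n,\qquad
T_{n+s}\leq(2n)^sT_n\quad(0\leq s\leq n).
\end{equation}
We will construct many orders of small dimension by dividing
$\{1,\dots,m\}$ into \emph{blocks} of consecutive integers. The next
lemma uses a construction familiar from semiorders; compare \cite{BW}.

\begin{lem}\label{lem:layers}
If every interval goes from one block to the next, then the order has
dimension at most $3$.
\end{lem}

\begin{proof}
Make the endpoints distinct as in Theorem~\ref{thm:cross}. The
intervals starting in a given block form an antichain, which we call a
level. Points two or more levels apart are comparable. Form $L_1$ from
the endpoints in even blocks and $L_2$ from those in odd blocks. These
order every incomparable pair from consecutive levels oppositely. Let
$L_3$ list the levels in order, with each level ordered oppositely to
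$L_1$.
\end{proof}

Let $k\geq4$ and $m\geq2k$, and let $w$ be the largest power of $2$
with $w\leq m/k$. Place \emph{outer} blocks of sizes $1,2,4,\dots,w/2$
at the left end of $\{1,\dots,m\}$, and their mirror image at the right
end. Divide the rest, in a fixed way, into \emph{inner} blocks of sizes
between $w$ and $2w$. There are at most $2k$ inner blocks. An interval
is \emph{allowed} if it goes from one block to the next, joins two
different inner blocks, or is $[1,1]$ or $[m,m]$. At most $4m^2/k$
intervals are not allowed.

Put $\dist(i)=\min(i,m+1-i)$. If $i<m$ lies in an outer block or in the
last inner block, then the next block has size at least $\dist(i)/6$.
For the other $i<m$, the later inner blocks have total size at least
$\dist(i)/4$. Thus every $i<m$ begins at least $\dist(i)/6$ allowed
intervals. In the same way, every $i>1$ ends at least $\dist(i)/6$ of
them.

Let $D_n$ count the orders on $n$ points, of magnitude at least $2k$,
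whose minimal endpoint representations use only allowed intervals. For
$m>n/10$, let $T_n(m,r)$ count the orders on $n$ points of magnitude
$m$ with exactly $r$ intervals that are not allowed, counted with
multiplicity.

\begin{lem}\label{lem:repair}
Let $n\geq20k$, $0\leq r\leq s\leq n$, and $s\geq1$, and put
$\sigma=s/n$. Then
\[D_{n+s}\geq T_n(m,r)\,(c\sigma^2n)^s(k\sigma^3)^r .\]
\end{lem}

\begin{proof}
Delete the $r$ intervals that are not allowed. Let $I$ and $J$ be the
sets of integers that cease to be left and right endpoints,
respectively. Then $|I|,|J|\leq r$, $m\notin I$, and $1\notin J$. Add
an allowed interval beginning at each point of $I$, one ending at each
point of $J$, and a multiset of $l=r+s-|I|-|J|$ further allowed
intervals. The result is counted by $D_{n+s}$.

Each value of $\dist$ occurs at most twice, and $j!\geq s^je^{-s}$ for
every $j$. So there are at least
$|I|!/12^{|I|}\geq(s/12)^{|I|}e^{-s}$ choices for $I$, and similarly
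for $J$. There are at least $c_1n^2$ allowed intervals, so the multiset
has at least $(c_1n^2)^l/l!\geq(c_1s/2)^l$ choices. Altogether there
are at least $c_2^ss^{r+s}$ choices.

The original order and all choices can be recovered from the result,
the three added multisets, and the deleted multiset. The added
multisets can be specified in at most
$3^{r+s}\binom{n+s}{r+s}\leq(6e/\sigma)^{r+s}$ ways. The deleted one
can be specified in at most $(5n^2/k)^r/r!\leq e^s(5n/(k\sigma))^r$
ways. Dividing and using $r\leq s$ gives the bound.
\end{proof}

\begin{thm}\label{thm:high}
Let $T_{n,d}$ count the unlabeled interval orders on $n$ points of
dimension at most $d$. For each $d\geq3$ there are positive constants
$\beta_d$ and $\beta_d'$ such that, for all large $n$,
\[e^{-\beta'_dn}\leq T_{n,d}/T_n\leq e^{-\beta_dn}.\]
They can be chosen so that $\lg\lg(1/\beta_d)$ and $\lg\lg(1/\beta'_d)$
are both $d-(1/2+o(1))\lg d$ as $d\to\infty$. The same statements hold
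for dimension exactly $d$.
\end{thm}

\begin{proof}
For the upper bound, let $k$ be least with $\dim I_k>d$. Given a wide
order of dimension at most $d$, divide its endpoints into $2k$ nearly
equal blocks, each of size at least $n/(21k)$. For some
$1\leq i\leq j\leq k$, no interval goes from block $2i-1$ to block
$2j$, since otherwise the order contains $I_k$. Add
$s=\lfloor n/(42k)^2\rfloor$ intervals between these two blocks. This
can be done in at least $(n/21k)^{2s}/s!\geq(4n)^s$ ways, and the
result and $(i,j)$ determine the original order. By \eqref{eq:crude},
$T_{n,d}\leq(2^{-n}+k^22^{-s})T_n$. We may thus take $\beta_d=c/k^2$,
which has the required size by Theorem~\ref{thm:FHRT}.

For a lower bound valid for all $d\geq3$, let $n=2m$ and use the inner
and outer blocks with $k=4$. Now the blocks adjacent to that of $i$ have
size at least $\dist(i)/8$. Choose an interval from each $i<m$ to the
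next block and one from the preceding block to each $i>1$, and add
$[1,1]$ and $[m,m]$. There are at least $((m-1)!/16^{m-1})^2$ choices,
and each representation arises at most $2^n$ times. Extending $[1,1]$
and $[m,m]$ to new blocks $\{0\}$ and $\{m+1\}$ shows that
Lemma~\ref{lem:layers} applies. For odd $n$, add a second copy of
$[1,1]$. Hence $T_{n,3}\geq c^nn!$, and $\beta'_d$ exists.

For the sharper lower bound, fix a large $k$ and put
$\sigma_0=k^{-1/6}$. If $r\geq\sigma_0n$, then Lemma~\ref{lem:repair}
with $s=r$ and \eqref{eq:crude} give
\[T_n(m,r)\leq\bigl(2/(ck\sigma_0^5)\bigr)^rT_n\leq2^{-r}T_n .\]
Consequently $T_n(m,r)\geq T_n/(2n^2)$ for some $m>n/10$ and some
$r<\sigma_0n$. Given a large $N$, take
$n=\lfloor N/(1+\sigma_0)\rfloor$ and $s=N-n\geq\sigma_0n$. Since
$k\sigma^3\geq1$, the lemma and \eqref{eq:crude} yield
\[D_N\geq\frac{(c\sigma_0^2/2)^s}{2n^2}\,T_N\geq e^{-k^{-1/7}N}T_N .\]
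In an order counted by $D_N$, the intervals joining different inner
blocks form a subposet of height at most $2k$. The others form a
subposet of dimension at most $3$, by Lemma~\ref{lem:layers}. By
Theorems~\ref{thm:KT} and~\ref{thm:FHRT}, all of these orders have
dimension at most $d$ for a suitable $k$ with
$\lg\lg k=d-(1/2+o(1))\lg d$. We take $\beta'_d=k^{-1/7}$ for large
$d$.

Finally, interval orders of every dimension $d$ exist, because deleting
a point lowers dimension by at most one \cite{Tr}. Place a fixed one,
on $n_0$ points, above each order counted by $T_{n-n_0,d}$. This gives
distinct orders of dimension exactly $d$, and
$T_n/T_{n-n_0}$ is bounded by a polynomial in $n$. Doubling $\beta_d'$
therefore gives the last assertion.
\end{proof}

\section{Conclusion}

\subsection*{Exact and Asymptotic Values}
A numerical solution of \eqref{eq:theta} gives
$\theta_*\approx1.0434$, $\mu\approx8.922$, and $\alpha\approx3.011$.
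None of the proofs depends on these approximations.

In the proof of Theorem~\ref{thm:cross}, the colors of the nontrivial
intervals and the pair $(L_1,L_2)$ determine each other, up to
permuting equal intervals. Thus $G(x,x/(1-x))$ counts the nonempty
permutations avoiding $3412$. The values of $f_n$ in
Table~\ref{tab:counts} were obtained from \eqref{eq:inv}, using the
known numbers of those permutations and the cores with at most four
intervals. By Theorem~\ref{thm:asy}, $f_n$ is exponentially smaller
than the number of such permutations, although $\mu$ is close to $9$.

\begin{table}[h]
\centering\small
\begin{tabular}{lrrrrrrrrr}
$n$&1&2&3&4&5&6&7&8&9\\\hline
Semiorders, $\dim\leq2$ \cite{KY}&1&2&5&14&42&132&426&1390&4544\\
Interval orders, $\dim\leq2$&1&2&5&15&53&217&1008&5185&28866\\
All interval orders&1&2&5&15&53&217&1014&5335&31240\\\hline
\end{tabular}
\medskip
\caption{Counts for small $n$}\label{tab:counts}
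\end{table}

\subsection*{No Duplicated Holdings}
An interval order has \emph{no duplicated holdings} if its minimal
endpoint representation repeats no interval. Repeating an interval does
not affect whether the crossing graph is bipartite. Hence such orders
of dimension at most $2$ have generating function $F(x/(1+x))$, which
is also not D-finite.

\subsection*{Open Questions}
For $d\geq3$ we have not found a generating function, and
Theorem~\ref{thm:high} does not identify the exact exponential factor.
Does $(T_{n,d}/n!)^{1/n}$ converge? Its limit points all lie strictly
between $0$ and $6/\pi^2$, and it would be of particular interest to
determine them for $d=3$. For dimension $2$, we do not know whether
$\mu$ is transcendental.

\begin{thebibliography}{99}
\bibitem{AB} M. Albert and M. Bousquet-M\'elou, Permutations sortable by
two stacks in parallel and quarter plane walks, \emph{European J.
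Combin.} 43 (2015), 131--164.
\bibitem{BW} C. Bir\'o and S. Wan, Dimension bounds on classes of
interval orders with restricted representation, arXiv:2111.00089.
\bibitem{BRS} A. Bostan, K. Raschel, and B. Salvy, Non-D-finite
excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121
(2014), 45--63.
\bibitem{BCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes, and S.
Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding
permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.
\bibitem{Ca} N. Castronuovo, Joint statistics on vexillary involutions
and des-Wilf classification of involutions avoiding a pattern of length
four, arXiv:2611.30791.
\bibitem{EP} A. Elvey Price, Counting lattice walks by winding angle,
arXiv:2003.01740.
\bibitem{FIM} G. Fayolle, R. Iasnogorodski, and V. Malyshev,
\emph{Random Walks in the Quarter-Plane}, Springer, 1999.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic
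Combinatorics}, Cambridge University Press, 2009.
\bibitem{FHRT} Z. F\"uredi, P. Hajnal, V. R\"odl, and W. T. Trotter,
Interval orders and shift graphs, in \emph{Sets, Graphs and Numbers},
North-Holland, 1992, 297--313.
\bibitem{Gr} T. L. Greenough, \emph{Representation and Enumeration of
Interval Orders and Semiorders}, Ph.D. thesis, Dartmouth College, 1976.
\bibitem{KY} M. T. Keller and S. J. Young, Hereditary semiorders and
enumeration of semiorders by dimension, arXiv:1801.00501.
\bibitem{KT} H. A. Kierstead and W. T. Trotter, Interval orders and
dimension, \emph{Discrete Math.} 213 (2000), 179--188.
\bibitem{Re} A. Regev, Asymptotic values for degrees associated with
strips of Young diagrams, \emph{Adv. Math.} 41 (1981), 115--136.
\bibitem{Tr} W. T. Trotter, \emph{Combinatorics and Partially Ordered
Sets: Dimension Theory}, Johns Hopkins University Press, 1992.
\bibitem{We} J. West, Generating trees and the Catalan and Schr\"oder
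numbers, \emph{Discrete Math.} 146 (1995), 247--262.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern
Analysis}, 4th ed., Cambridge University Press, 1927.
\bibitem{Za} D. Zagier, Vassiliev invariants and a strange identity
related to the Dedekind eta-function, \emph{Topology} 40 (2001),
945--960.
\end{thebibliography}
\end{document}
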